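\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\AS}{\underline{\mathrm{AS}}_3}
\newcommand{\PP}{\mathbf P^2}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
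\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fK}{\mathfrak K}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}
\title{Moduli Spaces on Quantum Planes and Their Deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nevins and Stafford constructed projective moduli spaces of semistable modules on noncommutative projective planes, among them deformations of the Hilbert scheme of points on $\PP$. For every such plane, in every rank and characteristic, we show that these spaces are nonempty exactly under the Dr\'ezet--Le Potier conditions, and that they are then irreducible and birational to their commutative counterparts.

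We also prove a converse to the Nevins--Stafford theorem. A moduli space of height zero does not depend on the plane. A moduli space of positive height has exactly the same deformations as the plane, provided that the class is primitive or the characteristic is zero.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

When the projective plane is deformed in a noncommutative direction, its moduli spaces of sheaves deform with it and remain ordinary projective varieties. This was discovered by Nevins and Stafford \cite{NS}. Here we determine how much these varieties change, and whether they can change in any other way.

Throughout, $k$ is an algebraically closed field of arbitrary characteristic. Let $\AS$ be the class of three-dimensional Artin--Schelter regular $k$-algebras with Hilbert series $(1-t)^{-3}$. A \emph{quantum plane} is a category $\qgr S$, with $S\in\AS$, of finitely generated graded modules modulo those of finite length. For a class $v=(r,c_1,\chi)$ with $r\geq1$, let $M_S(v)$ be the projective moduli space of semistable torsion-free objects of class $v$ \cite[Theorem~7.10]{NS}.

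The main theorem of \cite{NS} (Theorems~1.1 and~1.3 there) assumes that $\operatorname{char}k=0$. It says that $M_S(1,0,1-n)$ is a smooth projective fine moduli space of dimension $2n$. This space has a nonempty open subset of line bundles when the automorphism $\sigma$ attached to $S$ has infinite order, and it deforms $(\PP)^{[n]}$ when $S$ deforms $k[x,y,z]$. Three questions follow.
\begin{enumerate}
\item Which $M_S(v)$ are nonempty, and how do they compare with the moduli spaces on $\PP$?
\item Which of them contain vector bundles?
\item Does every deformation of $M_S(v)$ come from a deformation of the plane?
\end{enumerate}

To make the last question precise, write $S=T(V)/(\cR)$, so that $\cR$ is a point of the Grassmannian $\mathbf G=\operatorname{Gr}(3,V\otimes V)$. The group $\Gamma=\operatorname{PGL}(V)\times\operatorname{PGL}(V)$ acts on $\mathbf G$, and $\qgr S$ depends only on the orbit of $\cR$ \cite{BP}. Let $\Def(\qgr S)$ be the groupoid of deformations of this point of $[\mathbf G/\Gamma]$ over local Artin $k$-algebras, and let $\Def(M)$ be the groupoid of flat deformations of a scheme $M$. In characteristic zero every point of $\mathbf G$ near $\cR$ again defines a quantum plane; see \cite{BP} and \cite[Section~11]{SV}.

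\subsection{Hilbert Schemes of Quantum Planes}
In rank one our results read as follows.

\begin{thm}\label{intro1}
Let $S\in\AS$ and $M=M_S(1,0,1-n)$, where $n\geq1$.
\begin{enumerate}
\item $M$ is a smooth projective rational variety of dimension $2n$.
\item If $\qgr S\not\simeq\coh(\PP)$, the general point of $M$ is a line bundle.
\item If $n\geq2$, then $\Def(\qgr S)\to\Def(M)$ is an equivalence, and only finitely many quantum planes give a variety $M_{S'}(1,0,1-n)$ isomorphic to $M$.
\end{enumerate}
\end{thm}

Part (2) answers the question raised after \cite[Corollary~8.10]{NS}, where line bundles were expected not to exist for $\sigma$ of finite order and $n$ large. For del Pezzo orders over $\mathbb C$, the corresponding density statement is due to Hoffmann and Reede \cite{HR}.

The closest earlier work on part (3) is by Hitchin \cite{Hi} and Li \cite{Li}. They study deformations of the commutative Hilbert scheme over $\mathbb C$ and show that a generic one is a Nevins--Stafford space. Part (3) treats every deformation at every quantum plane, and it matches automorphisms as well.

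\subsection{Arbitrary Rank}
Put $p(x)=(x+1)(x+2)/2$, $\mu=c_1/r$ and $\Delta=p(\mu)-\chi/r$. A class is \emph{exceptional} if it is that of an exceptional bundle on $\PP_{\mathbb C}$. The function of Dr\'ezet and Le Potier \cite{DL} is
$$\delta(\mu)=\sup\big\{p(-|\mu-\mu(g)|)-\Delta(g)\ :\ g\text{ exceptional},\ |\mu-\mu(g)|<3\big\}.$$
A class has \emph{height zero} if $\Delta=\delta(\mu)$ and \emph{positive height} if $\Delta>\delta(\mu)$. The class $(1,0,1-n)$ has height zero for $n=1$ and positive height for $n\geq2$. Since $(\PP)^{[n]}$ is rational, Theorem~\ref{intro1} is a special case of the next two results.

\begin{thm}[Theorems~\ref{existence}, \ref{birational} and \ref{bundles}]\label{intro2}
Let $S\in\AS$ and let $v$ have rank $r\geq1$. Then $M_S(v)$ is nonempty if and only if $\Delta\geq\delta(\mu)$ or $v$ is a multiple of an exceptional class. In the second case it is a point. In the first case:
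\begin{enumerate}
\item $M_S(v)$ is irreducible and normal of dimension $r^2(2\Delta-1)+1$. It is smooth and fine if $v$ is primitive.
\item $M_S(v)$ is birational to $M_{k[x,y,z]}(v)$.
\item Its general point is a stable vector bundle, unless $r=1$ and $\qgr S\simeq\coh(\PP)$.
\end{enumerate}
\end{thm}

For planes that deform $k[x,y,z]$ in characteristic zero, \cite[Proposition~8.6]{NS} gives the sufficiency of these conditions, and irreducibility when there are no strictly semistable modules. Rains \cite[Section~18.6]{Ra} proves irreducibility on noncommutative rational surfaces for primitive classes whose stable moduli space is nonempty and projective.

\begin{thm}[Theorems~\ref{height} and \ref{deformations}, Corollary~\ref{finite}]\label{intro3}
Let $S\in\AS$ and $M=M_S(v)$.
\begin{enumerate}
\item If $v$ has height zero, then $M\cong M_{k[x,y,z]}(v)$.
\item Let $v$ have positive height, and suppose that $v$ is primitive or $\operatorname{char}k=0$. Then $\Def(\qgr S)\to\Def(M)$ is an equivalence.
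\item If $v$ is primitive of positive height, then $H^i(M,T_M)\cong\mathrm{HH}^{i+1}(\qgr S)$ for $i\geq0$, and only finitely many quantum planes satisfy $M_{S'}(v)\cong M$.
\end{enumerate}
\end{thm}

Part (1) shows that the height condition in part (2) is sharp. Part (2) includes the singular moduli spaces, and is an analogue of the theorem of Narasimhan and Ramanan \cite{NR} for bundles on curves.

\subsection{Methods}
We move the stability condition across walls until the moduli stack becomes empty, and argue by induction on the discriminant. The walls are those of Bridgeland stability \cite{Br}. They were studied for $\PP$ in \cite{ABCH,CHW,LZ2} and for Sklyanin algebras by Li and Zhao \cite{LZ1}. The comparison with quivers and the vanishing of $\Ext^2$ come from those papers; Section~\ref{sec-walls} gives short proofs valid for all $S$. The Grassmannian fibrations over Kronecker moduli that occur at the last wall are known on $\PP$ from \cite{Sc,CHW}.

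The deformation theorem rests on the fact that, in positive height, the universal module defines a fully faithful functor on $D^b(\qgr S)$. For $(\PP)^{[n]}$ this is due to Krug and Sosna \cite{KS}, and Orlov \cite{Or} embedded quantum planes into deformations of $(\PP)^{[2]}$. The link with deformations is explained in \cite{BFR}, where a noncommutative generalization is suggested. We use the weight argument of Teleman \cite{Te}, which was applied to quivers without relations in \cite{BBFPR,BBFR}. That argument gives no vanishing on strata of codimension zero or one, and most of Section~\ref{sec-universal} is devoted to computing their contributions.

\subsection{Further Directions}
We do not prove that $M_S(v)$ determines the plane uniquely in positive height. We also leave open Theorem~\ref{intro3}(2) for imprimitive classes in positive characteristic.

\section{Background and Notation}\label{sec-background}

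This section records the results that we take from the literature.

Fix $S\in\AS$. It is a noetherian domain \cite{ATV1,ATV2} and is Koszul. Objects of $\qgr S$ are called \emph{modules}, and $\cO$ is the image of $S$. Each triple $(\cO(m-1),\cO(m),\cO(m+1))$ is a full strong exceptional collection in $\cD=D^b(\qgr S)$. The Serre functor is $\bS=\omega[2]$, where $\omega$ is the shift $(-3)$ composed with the twist by a graded automorphism. For these facts see \cite[Sections~2 and~5]{NS} and \cite{DV}.

We identify $K=K_0(\cD)$ with $K_0(\PP)$ by means of the $\cO(m)$. On $K_{\mathbb R}$ we use the coordinates $r$, $c=c_1$ and $h=\chi-\frac32c-r$. Put $e_u=(1,u,u^2/2)$ for $u\in\mathbb R$, so that $[\cO(m)]=e_m$. By \cite[Corollary~6.2]{NS}, the Euler form is
\begin{equation}\label{euler}
\chi(v,v')=rr'+\tfrac32(rc'-cr')+rh'+hr'-cc'.
\end{equation}
Write $D(v)=c^2-2rh\in\mathbb Z$ and $q(v)=\chi(v,v)=r^2-D(v)$. If $r\neq0$, then $D=2r^2\Delta$.

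A nonzero module of rank zero has $c>0$, or else $c=0$ and $h>0$ \cite[Lemma~6.1]{NS}. We give it slope $+\infty$. Modules then have the usual Harder--Narasimhan filtrations for $\mu$.

\begin{lemma}\label{bogomolov}
A $\mu$-semistable torsion-free module satisfies $2h\leq r\mu^2$.
\end{lemma}

\begin{proof}
By additivity we may assume that the module $F$ has no submodule of the same slope and smaller positive rank. Then $\End F=k$ and $\Ext^2(F,F)=\Hom(F,\omega F)^*=0$. So $q(F)\leq1$ and $D(F)\geq0$.
\end{proof}

Let $\cA_m$ be the category of \emph{Kronecker complexes}
$$V_{-1}\otimes\cO(m-1)\longrightarrow V_0\otimes\cO(m)\longrightarrow V_1\otimes\cO(m+1),$$
placed in degrees $-1,0,1$. It is the heart of a bounded t-structure on $\cD$, with simple objects $\cO(m-1)[1]$, $\cO(m)$ and $\cO(m+1)[-1]$. An object is a pair of tensors in $\Hom(V_i,V_{i+1})\otimes V$ whose product lies in $\Hom(V_{-1},V_1)\otimes\cR$. Thus $\cA_m$ is the category of representations of an acyclic quiver with relations, and $\cD\simeq D^b(\cA_m)$. For $F,F'\in\cA_m$, the complex $\RHom(F,F')$ is
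\begin{equation}\label{homcomplex}
C^\bullet:\quad\bigoplus_i\Hom(V_i,V_i')\to\bigoplus_i\Hom(V_i,V'_{i+1})\otimes V\to\Hom(V_{-1},V_1')\otimes S_2.
\end{equation}

The following commutative results will be needed only over $\mathbb C$.

\begin{thm}\label{classical} On $\PP_{\mathbb C}$ the following hold.
\begin{enumerate}
\item \cite{DL,Dr1} A semistable sheaf of class $v$, with $r\geq1$, exists if and only if $\Delta\geq\delta(\mu)$ or $v$ is a multiple of an exceptional class. For rational $\mu$ the supremum defining $\delta(\mu)$ is attained and exceeds $\frac12$. Exceptional bundles are stable and have $\Delta<\frac12$.
\item \cite{Dr2} In positive height the moduli space has Picard group $\mathbb Z^2$.
\item \cite{GR,Ru} Every exceptional bundle ends an exceptional triple of bundles, and every exceptional pair of bundles begins one. All such triples arise from $(\cO(-1),\cO,\cO(1))$ by mutations. A pair with classes $(g_1,g_2)$ has $N=\chi(g_1,g_2)\geq3$, and its mutations are bundles of classes $Ng_1-g_2$ and $Ng_2-g_1$.
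\end{enumerate}
\end{thm}

\section{Walls and Kronecker Complexes}\label{sec-walls}

In this section we attach a hereditary abelian subcategory of $\cD$ to each bounded open interval, and describe it by Kronecker complexes.

Let $\mathcal H\subset\cD$ be the heart of a bounded t-structure and let $\theta:K\to\mathbb R$ be additive. Write $\cU(\mathcal H,\theta)$ for the class of $G\in\cD$ such that $H^i_{\mathcal H}(G)=0$ for $i>0$ and $\theta\geq0$ on all quotients of $H^0_{\mathcal H}(G)$. The $\theta$-semistable objects in the sense of King \cite{Ki} form the abelian category
$$\cP(\mathcal H,\theta)=\{G\in\mathcal H\cap\cU(\mathcal H,\theta):\theta(G)=0\}.$$

\begin{lemma}\label{tilt}
Let $\cA$ and $\cB$ be hearts such that $\cA$ lies in the extension closure of $\cB$ and $\cB[-1]$. If $\theta>0$ on the nonzero objects of $\cT=\cB\cap\cA[1]$, then $\cU(\cA,\theta)=\cU(\cB,\theta)$ and $\cP(\cA,\theta)=\cP(\cB,\theta)$.
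\end{lemma}

\begin{proof}
Put $\cF=\cA\cap\cB$. Then $(\cT,\cF)$ is a torsion pair in $\cB$ and $(\cF,\cT[-1])$ is one in $\cA$ \cite[Lemma~1.1.2]{Po}. If $G\in\cU(\cA,\theta)$, then $H^0_{\cA}(G)$ has no nonzero quotient in $\cT[-1]$. So we need only consider $G$ with $H^{>0}_{\cB}(G)=0$. For these, $G_0=H^0_{\cA}(G)$ is the largest quotient of $H^0_{\cB}(G)$ in $\cF$.

In $\cB$, passing from a quotient to its largest quotient in $\cF$ does not increase $\theta$. In $\cA$, passing from a subobject to its largest subobject in $\cF$ does not decrease $\theta$. Hence membership in either class means that $\theta(G'')\geq0$ for all triangles $G'\to G_0\to G''$ with $G',G''\in\cF$. Finally, both categories $\cP$ lie in $\cF$, so they agree too.
\end{proof}

A \emph{wall} is an interval $W=(a,b)$ with $a<b$ real. Put
$$\theta_W=2h-(a+b)c+ab\,r,\qquad\text{so that}\quad\theta_W(e_u)=(u-a)(u-b).$$
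By Lemma~\ref{bogomolov}, $\theta_W<0$ on every nonzero module whose Harder--Narasimhan slopes lie in $W$.

For $\beta\in\mathbb R$, let $\cB_\beta$ be the tilted heart consisting of complexes in degrees $-1,0$ such that $H^{-1}$ has slopes $\leq\beta$ and $H^0$ has slopes $>\beta$. The function $d_\beta=c-\beta r$ is nonnegative on $\cB_\beta$. If it vanishes on $F$, then $H^0(F)$ has $r=c=0$ and $H^{-1}(F)$ is $\mu$-semistable of slope $\beta$. Therefore
\begin{equation}\label{degree0}
0\neq F\in\cB_\beta,\quad d_\beta(F)=0,\quad\beta\in W\qquad\Longrightarrow\qquad\theta_W(F)>0.
\end{equation}
Write $W\prec W'=(a',b')$ if $a<a'<b<b'$. Evaluating at $e_{a'}$ and $e_b$ shows that in this case
\begin{equation}\label{overlap}
\theta_W=\theta_{W'}+\kappa\,d_\beta\qquad\text{for some }\kappa>0\text{ and }\beta\in W\cap W'.
\end{equation}

\begin{prop}\label{walls}
Let $W=(a,b)$ be a wall.
\begin{enumerate}
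\item $\cU_W=\cU(\cB_\beta,\theta_W)$ and $\cP_W=\cP(\cB_\beta,\theta_W)$ do not depend on $\beta\in W$.
\item If $|b-m|<1$ and $a<m$, for example if $m=\lceil b\rceil$, then $\cP_W=\cP(\cA_m,\theta_W)$.
\item An object of $\cP_W$ has class $\lambda e_b-\lambda'e_a$ with $\lambda,\lambda'\geq0$, and $D=\lambda\lambda'(b-a)^2$ on this class.
\item If $F,G\in\cP_W$, then $\Ext^i(F,G)=0$ for $i\neq0,1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $\gamma<\beta$ in $W$, apply Lemma~\ref{tilt} with $\cA=\cB_\gamma$ and $\cB=\cB_\beta$. Here $\cT$ consists of the $F[1]$ with $F$ a module whose slopes lie in $(\gamma,\beta]$.

(2) We may take $m=0$. Choose $W'\succ W$ with $-1<a'<0<b'<1$, and take $\beta$ from \eqref{overlap}. Each simple object of $\cA_0$ lies in $\cB_\beta$ or $\cB_\beta[-1]$, and $\theta_{W'}$ is negative on all three. By \eqref{overlap}, $\theta_W>0$ on the nonzero objects of $\cB_\beta\cap\cA_0[1]$. Apply Lemma~\ref{tilt}.

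(3) The plane $\ker\theta_W$ has basis $e_a,e_b$, and $d_a,d_b\geq0$ on $\cP_W$ by part (1).

(4) Let $W\prec W'$. By \eqref{overlap}, $\cU_{W'}\subseteq\cU_W$. Moreover $\Hom(\cU_{W'},\cP_W)=0$. Indeed, the image $I\in\cB_\beta$ of such a morphism has $\theta_{W'}(I)\geq0\geq\theta_W(I)$. Hence $d_\beta(I)=\theta_W(I)=0$, and $I=0$ by \eqref{degree0}.

Now join $W-3$ to $W$ by a $\prec$-chain of translates. Since $\omega F\in\cP_{W-3}$, we obtain $\Ext^2(F,G)=\Hom(G,\omega F)^*=0$. The other groups vanish by part (2) and \eqref{homcomplex}.
\end{proof}

We call the cone in part (3) the \emph{cone of $W$}. The objects on its boundary will start our inductions.

\begin{lemma}\label{boundary}
The nonzero objects of $\cP_W$ with $D=0$ are the direct sums of copies of $\cO(b)$, if $b\in\mathbb Z$, and the direct sums of copies of $\cO(a)[1]$, if $a\in\mathbb Z$.
\end{lemma}

\begin{proof}
The simple factors of such an object lie on the same boundary ray and have $r^2=q\leq1$. So their class is $e_b$ or $-e_a$, and the corresponding endpoint is an integer, which we may take to be $0$.

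If $b=0$, then $\cO$ is the only object of $\cA_0$ of class $e_0$, and it is simple there. Let $a=0$ and let $F\in\cP_W$ have class $-e_0$. By Proposition~\ref{walls}(1), $H^{-1}(F)$ has slopes $\leq0$ and $H^0(F)$ has slopes $\geq b$. As $c(F)=0$, the module $H^0(F)$ has $r=c=0$, and Lemma~\ref{bogomolov} applied to $H^{-1}(F)$ forces it to vanish. Then $H^{-1}(F)\cong\cO$ by \cite[Lemma~6.4]{NS}. Conversely, $\cO[1]\in\cU_{(-\epsilon,b)}$ for all $\epsilon>0$, as one sees by taking $\beta<0$. Taking $\beta>0$ instead and letting $\epsilon\to0$ gives $\cO[1]\in\cP_W$. To finish, note that $\Ext^1(\cO,\cO)=0$.
\end{proof}

\section{Moduli Stacks: Irreducibility and Existence}\label{sec-stacks}

We now cross walls and prove the first part of Theorem~\ref{intro2}.

For $v\neq0$, let $\fM_W(v)$ be the stack of objects of $\cP_W$ of class $v$. By Proposition~\ref{walls}(2) it is a stack of semistable quiver representations, with a projective GIT quotient \cite{Ki}. Its universal object $U$ gives a contravariant functor
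$$\Phi(P)=\RHom(P,U)$$
from $\cD$ to perfect complexes. This functor takes the indecomposable projectives of $\cA_m$ to the universal bundles $V_i$.

\begin{prop}\label{irreducible}
If $\fM=\fM_W(v)$ is nonempty, then it is smooth and irreducible of dimension $-q(v)$, and $\det\Phi:K\to\Pic\fM$ is surjective.
\end{prop}

\begin{proof}
The differential of the quiver relations is the map $C^1\to C^2$ in \eqref{homcomplex}. It is surjective by Proposition~\ref{walls}(4), which gives smoothness and the dimension.

For the rest we apply the diagonal argument of \cite{ES,KW} to a framed space. Fix $n>\max\dim V_i$. Consider pairs $(F,\phi)$, with $F\in\fM$ and $\phi=(\phi_i:k^n\to V_i)$, such that no proper subobject of $F$ in $\cP_W$ contains the image of $\phi$. They have a projective fine moduli scheme $Z$, cut out by the relations in the smooth model of \cite{ER}. It is open in a vector bundle over $\fM$, with complement of codimension at least two in every fibre. So $Z$ is smooth, and has the same components and Picard group as $\fM$.

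On $Z\times Z$, let $\cE$ be the cone of the map $\RHom(F,F')\to\bigoplus\Hom(k^n,V_i')$ given by $f\mapsto f\phi$. This map is injective on $\Hom(F,F')$, because $\ker f\in\cP_W$. As $\Ext^2=0$, the cone $\cE$ is a vector bundle, of rank $\dim Z$. Its section $\phi'$ vanishes where $\phi'=f\phi$ for some $f$. Such an $f$ is surjective, hence an isomorphism, so the zero scheme is the diagonal.

The class of the diagonal is therefore $c_{\rm top}(\cE)=\sum x_j\times y_j$, where $x_j$ and $y_j$ are polynomials in the Chern classes of the $V_i$. Every class $z$ in the Chow ring of $Z$ then equals $\sum\deg(zx_j)y_j$. In codimensions zero and one this is what we claimed.
\end{proof}

\subsection{Crossing a Wall}
The slope $\nu=r/d_\beta$, for any $\beta\in W$, orders the rays of the cone of $W$. Let $\fM^{\inn}_W(v)$ and $\fM^{\out}_W(v)$ be the open substacks of objects that are semistable in $\cP_W$ for $\nu$ and for $-\nu$ respectively. We call these \emph{chamber stacks}. If $D(v)=0$, both equal $\fM_W(v)$.

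\begin{lemma}\label{pencil}
Let $v$ lie in the cone of $W$, with $D(v)>0$. There are walls $W_t$, defined for $t$ less than some $t_0>0$, such that $W_0=W$, each cone contains $v$, and:
\begin{enumerate}
\item for each $t$ and all small $\epsilon>0$, one has $\fM_{W_{t+\epsilon}}(v)=\fM^{\inn}_{W_t}(v)$ and $\fM_{W_{t-\epsilon}}(v)=\fM^{\out}_{W_t}(v)$;
\item $\fM_{W_t}(v)=\emptyset$ for $t$ close to $t_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\xi=c(v)r-r(v)c$ and define $W_t$ by $\theta_{W_t}=\theta_W+t\xi$. Since $\xi(e_u)=d_u(v)>0$ for $u\in[a,b]$, the intervals shrink as $t$ increases, and reach a point at some $t_0$. The class $v$ never meets the boundary of the cone, as $D(v)>0$. On each cone $\xi(w)$ has the sign of $\nu(w)-\nu(v)$. Part (1) follows from Proposition~\ref{walls}(2), because subobjects in $\cA_m$ have only finitely many classes.

For $t$ near $t_0$ we may translate $W_t$ by an integer to an interval $(a,b)$ with $-1<a<0<b<1$ or $-1<a<b<0$. A nonzero object of $\cA_0$ with dimension vector $(x,y,z)$ has
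$$\theta=-x(1+a)(1+b)+y\,ab-z(1-a)(1-b).$$
In the first case this is negative. In the second, a semistable object cannot contain $\cO$, so $y\leq3z$. Since $(1-a)(1-b)>4ab$, we again find $\theta<0$.
\end{proof}

Consequently, a property holds for every $\fM_W(v)$ if it holds when the stack is empty and passes along
\begin{equation}\label{passage}
\fM_W^{\inn}(v)\ \Longrightarrow\ \fM_W(v)\ \Longrightarrow\ \fM_W^{\out}(v)\qquad\text{for all }W.
\end{equation}

Fix $W$, $v$ and a side $*\in\{\inn,\out\}$. A \emph{type} is a sequence $\tau=(v_1,\dots,v_l)$ with sum $v$ and strictly decreasing slopes for that side, such that each $\fM_i=\fM_W^*(v_i)$ is nonempty. If $l\geq2$, then $D(v_i)<D(v)$ by Proposition~\ref{walls}(3). We write $U_i$ and $\Phi_i$ for the universal object and functor of $\fM_i$, and $F_i$ for any of its objects. For $i<j$ we have $\Hom(F_i,F_j)=0$, and so
$$n_{ij}=-\chi(v_i,v_j)=\dim\Ext^1(F_i,F_j)\geq0.$$

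Since $\cP_W$ is hereditary, the Harder--Narasimhan strata $\fS_\tau\subseteq\fM_W(v)$ have their usual description; compare \cite{DL,Re}.
\begin{itemize}
\item $\fS_\tau$ is the stack of filtered objects with factors in the $\fM_i$, the first factor being a subobject. The map $\operatorname{gr}:\fS_\tau\to\prod\fM_i$ is a tower of vector bundle stacks built from the $\RHom(U_j,U_i)[1]$ with $i<j$. So $\fS_\tau$ is smooth and irreducible.
\item The normal bundle $\cN$ of $\fS_\tau$ is filtered by the bundles $\Ext^1(U_i,U_j)$ with $i<j$. The codimension is $\sum_{i<j}n_{ij}$.
\item There are finitely many strata, and they can be ordered so that every initial union is open.
\end{itemize}
By Proposition~\ref{irreducible}, a nonempty $\fM_W(v)$ has exactly one open stratum on each side.

The same count of extensions applies inside a chamber stack, where stable factors have proportional classes. If $v=mv_0$ with $v_0$ primitive and $q(v_0)<0$, it shows that
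\begin{equation}\label{unstable}
\text{the strictly semistable locus has codimension at least }(m-1)|q(v_0)|.
\end{equation}
This locus is empty if $m=1$.

\subsection{Existence}
\begin{prop}\label{numerical}
Whether $\fM_W(v)$ is empty depends only on $W$ and $v$, and not on $S$ or $k$.
\end{prop}

\begin{proof}
We use induction on $D(v)$, starting from Lemma~\ref{boundary}. By induction the set of types with $l\geq2$ is independent of $S$ and $k$. Now use \eqref{passage}. The stack $\fM_W(v)$ is nonempty exactly when $\fM^{\inn}_W(v)$ is nonempty or there is an inner type with $l\geq2$. By irreducibility, $\fM_W^{\out}(v)$ is nonempty exactly when $\fM_W(v)$ is nonempty and no outer type with $l\geq2$ has codimension zero.
\end{proof}

\begin{thm}\label{existence}
Let $r(v)\geq1$. The stack $\fM_S(v)$ of semistable torsion-free modules of class $v$ is nonempty if and only if $\Delta\geq\delta(\mu)$ or $v$ is a multiple of an exceptional class, and it is then a chamber stack. In the second case $M_S(v)$ is a point. In the first case $M_S(v)$ is irreducible and normal of dimension $1-q(v)$, with dense stable locus, and it is smooth and fine if $v$ is primitive.
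\end{thm}

\begin{proof}
We may assume that $-1<\mu\leq0$ and, by Lemma~\ref{bogomolov}, that $\Delta\geq0$. For $n\gg0$ put
$$\theta(w)=2\chi(w(n))-2r(w)\chi(v(n))/r(v).$$
By \cite[Proposition~6.20]{NS}, families of semistable modules of class $v$ are the same as families of $\theta$-semistable objects of $\cA_0$, and stability is preserved. Now $\theta(e_u)=2p(u+n)-2p(\mu+n)+2\Delta$. So $\theta=\theta_{(a,b)}$, where $a\to-\infty$ and $b\to\mu$ as $n\to\infty$. By Proposition~\ref{walls}(2), $\fM_S(v)=\fM_{(a,b)}(v)$. This is a chamber stack, since for $n\gg0$ a subobject with $\theta=0$ has class proportional to $v$.

The criterion now follows from Proposition~\ref{numerical} and Theorem~\ref{classical}(1). Two stable modules of the same exceptional class have $\chi=1$ and no $\Ext^2$, so they are isomorphic and have no $\Ext^1$. If $\Delta\geq\delta(\mu)$, then $q(v)<0$, and the remaining assertions follow from Proposition~\ref{irreducible}, \eqref{unstable} and \cite{Ki}.
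\end{proof}

An object of $\cD$ is \emph{standard} if it is a cohomological shift of a stable module of exceptional class. Standard objects are exceptional, are preserved by $\bS^{\pm1}$, and are determined up to shift by their classes up to sign. The \emph{standard subcategories} are $\langle G\rangle$, $G^\perp=\{F:\RHom(G,F)=0\}$ and $\cD$, for $G$ standard. Their \emph{ranks} are $1$, $2$ and $3$.

\begin{lemma}\label{standard}
\begin{enumerate}
\item Let $G$ be a stable module of exceptional class. Then $G^\perp$ is generated by a strong exceptional pair of stable modules with
$$\mu(G)-3<\mu(G_1)<\mu(G_2)<\mu(G),$$
whose classes can be chosen independently of $S$. It is the derived category of a Kronecker quiver with $N\geq3$ arrows, and its exceptional objects are standard.
\item Standard subcategories with $\RHom(\cC_1,\cC_2)=0$ generate a standard subcategory, whose rank is the sum of their ranks.
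\end{enumerate}
\end{lemma}

\begin{proof}
If exceptional classes satisfy $\chi(g_2,g_1)=0$, then $p(\mu_1-\mu_2)=\Delta_1+\Delta_2<1$, so $0<\mu_2-\mu_1<3$. Stability then gives $\RHom(G_2,G_1)=0$ for the corresponding modules. Thus exceptional pairs and triples of bundles on $\PP_{\mathbb C}$ correspond to exceptional pairs and triples of stable modules in $\cD$. Two members of a full triple determine the remaining one up to shift. By induction along Theorem~\ref{classical}(3), all these triples are full and the correspondence respects mutations.

For a pair $(G_1,G_2)$, the cone of $\RHom(G_1,G_2)\otimes G_1\to G_2$ is therefore a shifted module of negative rank. Since $\Ext^2(G_1,G_2)=0$ by stability, the cone lives in degree $-1$, and so $\Ext^1(G_1,G_2)=0$. Every exceptional object for a Kronecker quiver is obtained from the generating pair by mutations and shifts. This proves (1).

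In (2) the ranks add up to at most three, because the Euler form is nondegenerate on each $K_0(\cC_i)$. If both are one, complete the pair to a triple. Otherwise use ${}^\perp(G^\perp)=\langle G\rangle$ and $(G^\perp)^\perp=\langle\bS G\rangle$.
\end{proof}

\section{The Universal Object}\label{sec-universal}

In this section we compute all morphisms between the complexes $\Phi(P)$.

\begin{defn}\label{faithful-defn}
A nonempty open substack $\fX\subseteq\fM_W(v)$ is \emph{faithful} for a standard subcategory $\cC$ if
\begin{enumerate}
\item its objects lie in $\cC$, and $R\Gamma(\fX,\cO_\fX)=k$;
\item $\RHom(P,Q)\to\RHom_\fX(\Phi Q,\Phi P)$ is an isomorphism for $P,Q\in\cC$;
\item $\det\Phi:K_0(\cC)\to\Pic\fX$ is bijective.
\end{enumerate}
\end{defn}

Let $\pi:\cD\to\cC$ be left adjoint to the inclusion. On a faithful stack $\Phi=\Phi\pi$, and hence
\begin{equation}\label{projection}
\RHom_\fX(\Phi Q,\Phi P)=\RHom(P,\pi Q)\qquad\text{for all }P,Q\in\cD.
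\end{equation}
For example, $B\!\GL(H)$ with universal object $H\otimes G$ is faithful for $\langle G\rangle$. Indeed, $R\Gamma(\GL(H),k)=R\Gamma(\GL(H),\End H)=k$ in every characteristic.

\begin{thm}\label{faithful}
\begin{enumerate}
\item If $q(v)>0$, a nonempty chamber stack is $B\!\GL(H)$, with universal object $H\otimes G$ and $G$ standard.
\item If $q(v)\leq0$, a nonempty $\fM_W(v)$ is faithful for a standard subcategory of rank two or three. The rank is independent of $S$ and $k$.
\end{enumerate}
\end{thm}

The proof is by induction on $D(v)$, and Lemma~\ref{boundary} covers $D(v)=0$. We first need four lemmas. In them we fix $\fM=\fM_W(v)$, a side, and a type $\tau$ with $l\geq2$. By induction each $\fM_i$ is faithful for some $\cC_i$, with projection $\pi_i$, and $\cC_i$ has rank one exactly when $q(v_i)>0$. For $1\leq m<l$ put
$$n(m)=\sum_{i\leq m<j}n_{ij}.$$

\begin{lemma}\label{critical}
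\begin{enumerate}
\item If $n_{ij}=0$, then $\RHom(\cC_i,\cC_j)=0$. In particular $q(v_i)>0$ or $q(v_j)>0$.
\item Suppose that $n(m)\leq1$ for all $m$. Then either $\tau$ has codimension zero and $l=2$, or it has codimension one and $n_{1l}=1$. In the latter case $l=2$, or else $l=3$ and $q(v_1)=q(v_3)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\Phi_j(F_i)=0$, so $\pi_jF_i=0$. Thus $\RHom(F_i,Q)=0$ for all $Q\in\cC_j$ and all $F_i$. By Serre duality $\Phi_i(\bS^{-1}Q)=0$. Hence $\pi_i\bS^{-1}Q=0$, which says that $\RHom(\cC_i,Q)=0$. Now use Lemma~\ref{standard}(2).

(2) If $i<s<j$, write $v_s=\alpha v_i+\gamma v_j$ with $\alpha,\gamma>0$. Then
$$-n_{is}=\alpha q(v_i)-\gamma n_{ij},\qquad -n_{sj}=\gamma q(v_j)-\alpha n_{ij}.$$
If $n_{ij}=0$, these give $q(v_i),q(v_j)\leq0$, contrary to (1). So $n(1)\geq l-2$, and $l\leq3$. If $l=3$, then $n_{13}=1$ and $n_{12}=n_{23}=0$. The integers $q(v_1)=\gamma/\alpha$ and $q(v_3)=\alpha/\gamma$ are then both $1$.
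\end{proof}

For $P,Q\in\cD$, let $L_\tau(P,Q)$ be the local cohomology of $\Phi(Q)^\vee\otimes\Phi(P)$ along $\fS_\tau$.

\begin{lemma}\label{weights}
The local cohomology of $\cO_\fM$ along a stratum of positive codimension vanishes. In codimension at least two $L_\tau(P,Q)=0$, while in codimension one
$$L_\tau(P,Q)\cong R\Gamma\big(\fM_1\times\fM_l,\ \Phi_1(P)\otimes\RHom(U_1,U_l)\otimes\Phi_l(Q)^\vee\big).$$
\end{lemma}

\begin{proof}
Let $s$ be the codimension. The local cohomology of a perfect complex $\cF$ has an exhaustive filtration with pieces
$$R\Gamma\big(\fS_\tau,\ \cF\otimes\det\cN\otimes(\Sym^n\cN^\vee)^\vee\big)[-s],\qquad n\geq0.$$
Filter $\cN$, $\Phi(P)$ and $\Phi(Q)$ by pullbacks from $\prod\fM_i$, and push forward along $\operatorname{gr}$. Scalar automorphisms give an action of $\mathbf G_m^l$ on sheaves over $\prod\fM_i$, and only weight zero contributes to cohomology. Let $\epsilon_i$ be the weight of $U_i$.

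The weights of $\cN$ are of the form $\epsilon_j-\epsilon_i$ with $i<j$. The weights of $R\operatorname{gr}_*\cO$ are sums of these, and its part of weight zero is $\cO$. To see this, compute it by the cobar complex of the block unipotent group acting on block triangular representations: all off-diagonal coordinate functions have such weights.

Fix $m$ and add up the coordinates of a weight with index greater than $m$. The result is $n(m)$ for $\det\cN$, and is nonnegative for $\cN$ and $R\operatorname{gr}_*\cO$. For $\Phi_i(P)\otimes\Phi_j(Q)^\vee$ it is at least $-1$, with equality only if $i\leq m<j$.

The first assertion follows. If $s\geq2$, then some $n(m)\geq2$ by Lemma~\ref{critical}, which gives the second. If $s=1$, then $\cN=\RHom(U_1,U_l)[1]$ and every $n(m)$ equals $1$. Only the term with $n=0$, $i=1$ and $j=l$ survives. When $l=3$, the middle factor contributes $R\Gamma(\fM_2,\cO)=k$.
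\end{proof}

\begin{lemma}\label{open}
If $\tau$ has codimension zero, then $\fS_\tau$ is faithful for the standard subcategory $\cC$ generated by $\cC_1$ and $\cC_2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{critical}, $l=2$, $\RHom(\cC_1,\cC_2)=0$, and one of the $\cC_i$ has rank one. On $\cC$, the functor $\RHom(U,-)$ differs from $\Phi^\vee$ by the Serre functor of $\cC$. Faithfulness is therefore a self-dual notion, and the two cases are exchanged by passing to the opposite category. So we assume that $U_1=H\otimes G$.

Put $\cE=\RHom(U_2,G)[1]$ and let $\rho:\fS_\tau\to\fM_2$ be the projection. The stratum is the total space of $H\otimes\cE$ over $B\!\GL(H)\times\fM_2$. For the centre of $\GL(H)$, the complex $R\operatorname{gr}_*\cO$ consists of $\cO$ in weight $0$, of $H^\vee\otimes\cE^\vee$ in weight $-1$, and of terms of lower weight. Hence
$$R\rho_*\cO=R\rho_*\End H=\cO,\qquad R\rho_*H^\vee=0,\qquad R\rho_*H=\cE^\vee.$$
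The last isomorphism is induced by the tautological map $\rho^*\cE^\vee\to H$. This map is dual to the connecting map for $\RHom(-,G)$ applied to the universal extension. Its cone is $\RHom(U,G)^\vee=\Phi(\bS^{-1}G)$, and so $R\rho_*\Phi(\bS^{-1}G)=0$.

We have $\Phi(G)=H$, and $\Phi(P)=\rho^*\Phi_2(P)$ for $P\in{}^\perp G$. The map in Definition~\ref{faithful-defn}(2) is therefore an isomorphism in the following cases.
\begin{itemize}
\item $Q=G$ and $P=G$: both sides are $k$.
\item $Q=G$ and $P\in{}^\perp G$: both sides vanish.
\item $Q\in\cC\cap{}^\perp G$ and $P=\bS^{-1}G$: both sides vanish.
\item $Q\in\cC\cap{}^\perp G$ and $P\in{}^\perp G$: the target is $\RHom(P,\pi_2Q)$, and the cone of $Q\to\pi_2Q$ lies in $\langle G\rangle$.
\end{itemize}
These $Q$ generate $\cC$, and for each $Q$ the listed $P$ generate $\cD$. This proves condition (2), and condition (1) is clear from the above.

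The map in condition (3) is surjective by Proposition~\ref{irreducible}. If $w\in K_0(\cC)$ is in its kernel, then restricting to split extensions gives $\pi_1w=\pi_2w=0$. Thus $\chi(w,-)$ vanishes on $K_0(\cC)$, and $w=0$.
\end{proof}

Suppose that $\tau$ has codimension one and $q(v_1)>0$. Then $v_1$ is primitive, since $\chi(v_1,v_l)=-1$. So $F_1$ is standard and $\chi(v_1,v)=0$. Comparing slopes, and arguing dually for $v_l$, we find that every $F\in\fM^*_W(v)$ satisfies
\begin{equation}\label{ends}
\RHom(F_1,F)=0\ \text{ if }q(v_1)>0,\qquad\RHom(\bS^{-1}F_l,F)=0\ \text{ if }q(v_l)>0.
\end{equation}

\begin{lemma}\label{divisor}
Suppose that $q(v)\leq0$ and that $\tau$ has codimension one. Let $\fX$ be the open stratum.
\begin{enumerate}
\item There is no other type of codimension one, $\Pic\fM=K$, and $\Pic\fX$ has rank two.
\item If the objects of $\fX$ lie in $G^\perp$, with $G$ standard, then $\Pic\fX=K/\mathbb Z[G]$ and, up to shift, $L_\tau(P,Q)\cong\RHom(P,G)\otimes\RHom(G,Q)$.
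\end{enumerate}
\end{lemma}

\begin{proof}
(1) We claim that $H^0(\fX,\cO)=k$ and that $\Pic\fX$ has rank at least two. This follows from Lemma~\ref{open} unless $\fX$ is the chamber stack. In that case its GIT quotient is integral and projective. It has positive dimension, because stable factors have $q\leq0$ and so move in nontrivial families. An ample class has weight zero for scalar automorphisms and some $\det V_i$ has nonzero weight, so the claim holds.

If there are $s$ types of codimension one, the claim gives an exact sequence
$$0\to\mathbb Z^s\to\Pic\fM\to\Pic\fX\to0.$$
Since $K\cong\mathbb Z^3$ surjects onto $\Pic\fM$, part (1) follows.

(2) The primitive class $[G]$ dies in $\Pic\fX$, so it generates the kernel. Choose $g=\pm[G]$ with $\cO(\overline{\fS}_\tau)=\det\Phi(g)^{-1}$. Put $A_1=\det\Phi_1(g)$ and $A_l=\det\Phi_l(g)^{-1}$. Restricting the normal bundle to direct sums gives
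$$\RHom(U_1,U_l)\cong A_1^{-1}\boxtimes A_l[-1].$$
Fixing $F_1$ or $F_l$, we obtain $\Phi_l(F_1)\cong A_l[-1]$ and $\Phi_1(\bS^{-1}F_l[1])\cong A_1$. By faithfulness, $\pi_lF_1$ and $X=\pi_1\bS^{-1}F_l[1]$ are exceptional. Define an exceptional object $Y$ by $\bS Y=\bS_{\cC_l}\pi_lF_1$, where $\bS_{\cC_l}$ is the Serre functor of $\cC_l$. Then $\RHom(Y,Q)=\RHom(F_1,\pi_lQ)$ for all $Q$. Lemma~\ref{weights} and \eqref{projection} give
$$L_\tau(P,Q)\cong\RHom(P,X)\otimes\RHom(Y,Q).$$

The object $X$ is standard. This is Lemma~\ref{standard} if $\cC_1\neq\cD$; if $\cC_1=\cD$, then $F_l$ is exceptional, hence standard by induction. Likewise $Y$ is standard. It remains to show that their classes $x$ and $y$ equal $\pm g$. We use the following fact about a standard subcategory $\cC'$ of rank two:
\begin{equation}\label{gram}
w,v\in K_0(\cC')_{\mathbb Q}\ \text{ and }\ q(w)=1\quad\Longrightarrow\quad\chi(w,v)\chi(v,w)\neq0.
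\end{equation}
It holds because the Euler form of $\cC'$ has determinant $1$, so that the independent classes $w,v$ satisfy $q(v)-\chi(w,v)\chi(v,w)>0$.

Suppose that $\cC_1$ has rank one. Then $x=\pm v_1$ and $\chi(v_1,v)=0$. If $\fX$ were not the chamber stack, then by Lemma~\ref{open} and part (1) the plane $\ker\theta_W$ would be spanned by a standard subcategory of rank two, contrary to \eqref{gram}. So \eqref{ends} applies, $v_1$ dies in $\Pic\fX$, and $x=\pm g$. In the same way, if $\cC_l$ has rank one, then $y=\pm\bS^{-1}v_l=\pm g$.

Suppose that $\cC_1$ has rank at least two, so that $l=2$. Then $\chi(x,v_1)=1$, and $\chi(x,v_2)=\chi(\pi_1\bS^{-1}v_2,x)=-1$. Thus $\chi(x,v)=0=\chi(g,v)$. Also $\det\Phi_1(x)=A_1$, so $\pi_1g=x$. Hence $\chi(g-x,-)$ vanishes on $v$ and on $K_0(\cC_1)$. These span $K_{\mathbb Q}$, by \eqref{gram} with $w=x$, and so $x=g$.

Finally, suppose that $\cC_l$ has rank at least two, so that again $l=2$. Then $\chi(y,v_1)=1$ and $\chi(y,v_2)=-1$. Also $\det\Phi_2(v_1)=A_2^{-1}$, so $\pi_2g=\pi_2v_1=\pi_2y$. The same argument, with $w=\bS y$, gives $y=g$.
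\end{proof}

\begin{proof}[Proof of Theorem~\ref{faithful}]
(1) The stable factors of an object of the chamber stack have classes proportional to $v$, so they have $q=1$. They therefore have the same class, and are all isomorphic to one exceptional object $G$. So the stack has a single object $G^m$, and we must show that $G$ is standard.

Use Lemma~\ref{pencil} to move to the last $t$ with $G^m\in\fM_{W_t}(v)$. Being rigid, $G^m$ is an open point, so it lies in the open inner stratum. This is not the chamber stack, so it has $l=2$. Since $\operatorname{gr}$ is open, both $\fM_i$ have an open point, and so $q(v_i)>0$. Hence $G$ lies in a standard subcategory of rank two, and Lemma~\ref{standard} applies.

(2) We use \eqref{passage}. Fix a side and let $\fX\subseteq\fM$ be the open stratum. On the inner side $\fX$ is faithful, by hypothesis or by Lemma~\ref{open}, and we must deduce that $\fM$ is faithful. On the outer side $\fM$ is faithful, we may assume that $\fX=\fM_W^{\out}(v)$, and we must deduce that $\fX$ is faithful. In both cases $R\Gamma(\fM,\cO)=R\Gamma(\fX,\cO)$ by Lemma~\ref{weights}.

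If no type has codimension one, then restriction to $\fX$ preserves $\Pic$ and every $\RHom(\Phi Q,\Phi P)$. In particular $\Phi(P)$ vanishes on $\fM$ if it vanishes on $\fX$. So $\fM$ and $\fX$ are faithful for the same category.

Suppose that $\tau$ has codimension one. We claim that the objects of $\fX$ lie in some $G^\perp$. On the inner side this follows from Lemma~\ref{divisor}(1). On the outer side it follows from \eqref{ends}, once we know that $q(v_1)>0$ or $q(v_l)>0$. For $l=3$ this is Lemma~\ref{critical}. For $l=2$ we have $\nu(v_2)>\nu(v_1)$, so \eqref{euler} gives $\chi(v_2,v_1)\geq\chi(v_1,v_2)+3$. Hence $\chi(v_1,v_2)+\chi(v_2,v_1)>0$. But on the cone of $W$,
$$q=\lambda^2+\lambda'^2-(2+(b-a)^2)\lambda\lambda',$$
and the polar form of $q$ is nonpositive on the subcone where $q\leq0$. This proves the claim.

Lemmas~\ref{weights} and~\ref{divisor} now give an exact triangle, with first term defined up to shift,
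$$\RHom(P,G)\otimes\RHom(G,Q)\to\RHom_\fM(\Phi Q,\Phi P)\to\RHom_\fX(\Phi Q,\Phi P).$$
On the outer side, $\Pic\fM=K$ shows that $\fM$ is faithful for $\cD$. The first term vanishes for $Q\in G^\perp$, so $\fX$ is faithful for $G^\perp$.

On the inner side, $\fX$ is faithful for $G^\perp$. It suffices to test $\Phi$ with $P=G$ or $P\in{}^\perp G$, and with $Q=G$ or $Q\in G^\perp$. If $P=Q=G$, the middle term is one-dimensional, so it is spanned by the identity. If just one of $P,Q$ is $G$, all three terms vanish, as does $\RHom(P,Q)$. In the remaining case the first term vanishes and the third is $\RHom(P,Q)$, by \eqref{projection}. So $\fM$ is faithful for $\cD$.

In all cases, the rank for $\fM$ is the rank for $\fX$ plus the number of types of codimension one. By Proposition~\ref{numerical} and induction, it is independent of $S$ and $k$.
\end{proof}

\section{Moduli Spaces: Geometry}\label{sec-geometry}

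We now return to semistable modules, complete the proof of Theorem~\ref{intro2}, and prove Theorem~\ref{intro3}(1). On $\PP_{\mathbb C}$, part (2) of the next result is due to Dr\'ezet \cite{Dr1}.

\begin{thm}\label{height}
\begin{enumerate}
\item If $v$ has positive height, then $\fM_S(v)$ is faithful for $\cD$.
\item If $v$ has height zero, then $M_S(v)$ is a moduli space of semistable Kronecker modules that does not depend on $S$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Theorem~\ref{faithful}, it suffices to show that $\Pic\fM_S(v)$ has rank three for $S=\mathbb C[x,y,z]$. Its subgroup of weight zero contains $\Pic M_S(v)$, which is $\mathbb Z^2$ by Theorem~\ref{classical}(2), and there is a line bundle of nonzero weight.

(2) By the definition of $\delta$ and Serre duality, there is a stable module $G$ of exceptional class with $\chi(G,v)=0$ and $\mu(G)-3<\mu\leq\mu(G)$. Since $\Delta(G)<\frac12<\Delta$, semistability gives $\RHom(G,F)=0$ for all $F$ in $\fM=\fM_S(v)$. So $\fM$ is faithful for $G^\perp=\langle G_1,G_2\rangle$.

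As $q(v)<0$, the class $v$ is not a nonnegative combination of the $[G_i]$. Thus $\mu<\mu(G_1)$ or $\mu>\mu(G_2)$. By the slope inequalities of Lemma~\ref{standard}, $\RHom(G_1\oplus G_2,F)$ in the first case, and $\RHom(F,G_1\oplus G_2)$ in the second, is concentrated in degree one. The corresponding tilting equivalence embeds $\fM$ as an open substack of the stack $\fK$ of all Kronecker modules of some dimension vector, and $\fK$ does not depend on $S$.

Faithfulness gives $\Pic\fK=\Pic\fM$ and $H^0(\fM,\cO)=k$. So the complement of $\fM$ contains no divisor. If $A$ is the pullback of an ample line bundle on $M_S(v)$, then
$$M_S(v)=\operatorname{Proj}\bigoplus_nH^0(\fM,A^n)=\operatorname{Proj}\bigoplus_nH^0(\fK,A^n).$$
Only one ray of characters of weight zero has sections on $\fK$, so this is the Kronecker moduli space.
\end{proof}

\begin{thm}\label{birational}
If $\Delta\geq\delta(\mu)$, the birational type of $M_S(v)$ does not depend on $S$.
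\end{thm}

\begin{proof}
Start from $\fM_S(v)$ and follow Lemma~\ref{pencil} to the first wall $W$ with $\fM_W^{\inn}(v)=\emptyset$. By irreducibility, $\fM_S(v)$ shares a dense open substack with the open inner stratum $\fS_\tau$ at $W$. By Proposition~\ref{numerical}, $W$ and $\tau=(v_1,v_2)$ are independent of $S$.

As in Lemma~\ref{open}, we may assume that $\fS_\tau$ is the total space of $H\otimes\cE$ over $B\!\GL(H)\times\fM_2$, with $\cE=\RHom(U_2,G)[1]$. The general object has only scalar endomorphisms, so $\Hom(F_2,G)=0$ for general $F_2$. Thus $\cE$ is generically a vector bundle of rank $-\chi(v_2,G)$.

If $\cC_2$ has rank one, then $\fS_\tau$ is a stack of Kronecker modules determined by $\tau$. Otherwise $\cC_2=G^\perp$, and $q(v_2)<0$ because the Kronecker form with $N\geq3$ does not represent zero. By \eqref{unstable} the general $F_2$ is stable, hence a shift of an indecomposable Kronecker module. So a dense open substack of $\fM_2$ is a $\mathbf G_m$-gerbe that is open in a stack of Kronecker modules determined by $\tau$. On the generic fibre of this gerbe, vector bundles of weight $-1$ are modules over a central simple algebra, so they are determined by their rank. Hence $\cE$ is generically independent of $S$, and so is $\fS_\tau$.
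\end{proof}

\begin{thm}\label{bundles}
The general object of a nonempty $\fM_S(v)$ is a vector bundle, provided that $r\geq2$ or $\qgr S\not\simeq\coh(\PP)$.
\end{thm}

\begin{proof}
Assume that $-1<\mu\leq0$. Vector bundles are the reflexive modules \cite[Lemma~3.11]{NS}, and $F^{**}/F$ has finite length \cite[Corollary~4.2]{ATV2}. So if $F$ is not a vector bundle, there is an exact sequence
$$0\to F\to F'\to T\to0$$
with $F'$ torsion-free and $\mu$-semistable, and $T$ simple with $r(T)=c(T)=0$. The integer $e=\chi(T)\geq1$ is bounded, by Lemma~\ref{bogomolov}.

Both $F$ and $F'$ lie in $\cA_0$ \cite[Theorem~5.6 and Lemma~6.4]{NS}. So does $T[-1]$. Indeed, in the proof of Proposition~\ref{walls}(2), a nonzero quotient of $T$ in $\cB_\beta$ has $\theta_{W'}>0$ by \eqref{degree0}, so it cannot lie in $\cA_0$. Thus $T[-1]$ is a subobject of $F$ in $\cA_0$.

We bound the dimension of the stack of such pairs. For fixed $T$, its tangent complex is $\RHom(F',F)[1]$. Since $\Ext^2(F',F)=0$, the dimension for fixed $T$ is at most $-\chi(F',F)=-q(v)-re$. Since $q(T)=0$, the objects $T$ vary in a stack of dimension at most
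$$\dim\Ext^1(T,T)-1=\dim\Hom(T,\omega T)\leq1.$$
If $e=1$ and $\qgr S\not\simeq\coh(\PP)$, they are the point modules, which are parametrized by a curve \cite{ATV1}. They then vary in a stack of dimension zero. In every case allowed by the theorem, the total dimension is less than $-q(v)=\dim\fM_S(v)$.
\end{proof}

\section{Moduli Spaces: Deformations}\label{sec-deformations}

In this section we prove the rest of Theorem~\ref{intro3}. Let $v$ have positive height, with $-1<\mu\leq0$. Write $\fM=\fM_S(v)$ and $M=M_S(v)$, and let $M^s$ be the stable locus.

A deformation of $\cR$ over a local Artin algebra $B$ deforms the quiver relations. The scheme of semistable representations satisfying the deformed relations is smooth over $B$, since $C^1\to C^2$ is surjective. Its quotient is flat over $B$ and compatible with base change if $\operatorname{char}k=0$. The same holds on the stable locus in any characteristic, because there the quotient map is a principal bundle. The construction is $\Gamma$-equivariant. So it defines a functor $\Def(\qgr S)\to\Def(M)$ whenever $v$ is primitive or $\operatorname{char}k=0$.

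\begin{thm}\label{deformations}
If $v$ is primitive or $\operatorname{char}k=0$, then $\Def(\qgr S)\to\Def(M)$ is an equivalence. If $v$ is primitive, then $H^i(M,T_M)\cong\mathrm{HH}^{i+1}(\qgr S)$ for $i\geq0$, and these groups vanish for $i\geq2$.
\end{thm}

\begin{proof}
Take $F=F'=U$ in \eqref{homcomplex}, and let $\mathbb T=[C^0/\cO\to C^1\to C^2]$, in degrees $-1,0,1$. On the stable locus this is the pullback of $T_{M^s}$. By Theorem~\ref{height}(1), the bundles $V_i^\vee\otimes V_j$ have no higher cohomology on $\fM$, and their spaces of sections for $j-i=0,1,2$ are $k$, $V^*$ and $\cR^*$. Therefore
$$R\Gamma(\fM,C^\bullet)=\big[k^3\to\End(V)^2\to\Hom(\cR,S_2)\big].$$
This is the complex that computes the Hochschild cohomology of the quiver algebra, and so of $\qgr S$, from its minimal bimodule resolution. It follows that
\begin{equation}\label{tangent}
R\Gamma(\fM,\mathbb T)\simeq\big[\operatorname{Lie}\Gamma\to T_\cR\mathbf G\big],
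\end{equation}
the tangent complex of $[\mathbf G/\Gamma]$ at $\cR$.

Restriction maps the cohomology of \eqref{tangent} to $H^*(M^s,T_{M^s})$. In degree zero this is the infinitesimal action. In degree one it is the Kodaira--Spencer map, up to sign. Indeed, $M^s$ is cut out by the relations in the moduli space of stable representations of the quiver, with normal bundle $C^2$. An element of $\Hom(\cR,S_2)$ perturbs the equations by the corresponding section of $C^2$.

Suppose that restriction is bijective in degrees zero and one. Then the functor $\Def(\qgr S)\to\Def(M^s)$ has unobstructed source and is bijective on infinitesimal automorphisms and on tangent spaces. By induction over small extensions it is an equivalence. If $v$ is primitive, every object of $\fM$ is stable, and the theorem follows.

Now let $\operatorname{char}k=0$ and $v=mv_0$, with $v_0$ primitive and $m\geq2$. We first show that $q(v_0)\leq-3$. The integer $q=2r\chi-r^2-3rc-c^2$ is odd or divisible by four, so $q(v_0)\neq-2$. If $q(v_0)=-1$, then $M_S(v_0)$ is a smooth projective surface with $H^{>0}(\cO)=0$ and Picard number two. Such a surface has $c_2=4$ and $c_1^2=8$, so $\chi(T)=6$. But \eqref{tangent} gives $\chi(T)=16-18$.

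By \eqref{unstable}, the strictly semistable locus $\fZ\subset\fM$ has codimension at least three. It has codimension at least four unless $m=2$ and $q(v_0)=-3$. We claim that $H^j_\fZ(\mathbb T)=0$ for $j\leq2$. By depth, this is clear outside that one case, and in that case it suffices to show that $H^3_\fZ(C^0)=0$, since $C^0/\cO$ is a summand of $C^0$.

In that case $\fZ$ is irreducible. It has a smooth dense open substack $\fZ^\circ$ of objects with only scalar endomorphisms. These are the nonsplit extensions of $F_2$ by $F_1$, where $F_1\not\cong F_2$ are stable of class $v_0$. The normal bundle of $\fZ^\circ$ is $\cN=\Ext^1(U_1,U_2)$. The group $H^3_\fZ(C^0)$ embeds in $H^3_{\fZ^\circ}(C^0)$, which is filtered by spaces of sections of the bundles $C^0\otimes\det\cN\otimes\Sym^n\cN$. Now $\fZ^\circ$ is covered by the planes $\mathbf P\Ext^1(F_2,F_1)$. On each of them $\cN=\cO(-1)^3$, and $C^0$ is filtered by line bundles of degree at most one. So there are no nonzero sections, and the claim holds.

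It follows that $\Def(\qgr S)\to\Def(M^s)$ is an equivalence. Since $M$ is normal and $M\smallsetminus M^s$ has codimension at least two, the structure sheaf of any deformation of $M$ is the direct image of its restriction to $M^s$. Hence $\Def(M)\to\Def(M^s)$ is fully faithful, and $\Def(\qgr S)\to\Def(M)$ is an equivalence.
\end{proof}

\begin{corollary}\label{finite}
If $v$ is primitive of positive height, only finitely many quantum planes satisfy $M_{S'}(v)\cong M$.
\end{corollary}

\begin{proof}
The moduli spaces form a smooth projective family over a $\Gamma$-stable open subset of $\mathbf G$ that contains the relations of every $S'\in\AS$. By Theorem~\ref{height}(1), each $\Pic M_{S'}(v)$ is the lattice $\Pi\cong\mathbb Z^2$ of weight zero monomials in the $\det V_i$. The canonical class and the top intersection form on $\Pi$ are constant in the family. The canonical class is nonzero, because $H^{>0}(M,\cO)=0$.

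The subgroup of $\GL(\Pi)$ preserving both is finite. Otherwise it would contain a nontrivial unipotent element. The intersection form would then be a multiple of a power of a linear form, contrary to the Hodge index theorem.

So the graphs of the isomorphisms $M\to M_{S'}(v)$ have finitely many Hilbert polynomials. They therefore lie in a $\Gamma$-stable open subscheme $I$, of finite type, of the scheme of isomorphisms from $M$ to fibres of the family. By Theorem~\ref{deformations}, the orbit map $\Gamma\to I$ through each of them is \'etale. These orbits are thus open in $I$, and there are only finitely many.
\end{proof}

\begin{thebibliography}{BBFPR}

\bibitem[ABCH]{ABCH} D. Arcara, A. Bertram, I. Coskun and J. Huizenga, The minimal model program for the Hilbert scheme of points on $\PP$ and Bridgeland stability, {\em Adv. Math.} {\bf 235} (2013).

\bibitem[ATV1]{ATV1} M. Artin, J. Tate and M. Van den Bergh, Some algebras associated to automorphisms of elliptic curves, in {\em The Grothendieck Festschrift}, vol.~1, Birkh\"auser, 1990.

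\bibitem[ATV2]{ATV2} \bysame, Modules over regular algebras of dimension 3, {\em Invent. Math.} {\bf 106} (1991).

\bibitem[BBFPR]{BBFPR} P. Belmans, A.-M. Brecan, H. Franzen, G. Petrella and M. Reineke, Rigidity and Schofield's partial tilting conjecture for quiver moduli, arXiv:2311.17003.

\bibitem[BBFR]{BBFR} P. Belmans, A.-M. Brecan, H. Franzen and M. Reineke, Vector fields and admissible embeddings for quiver moduli, arXiv:2311.17004.

\bibitem[BFR]{BFR} P. Belmans, L. Fu and T. Raedschelders, Hilbert squares: derived categories and deformations, arXiv:1810.11873.

\bibitem[BP]{BP} A. Bondal and A. Polishchuk, Homological properties of associative algebras: the method of helices, {\em Russian Acad. Sci. Izv. Math.} {\bf 42} (1994).

\bibitem[Br]{Br} T. Bridgeland, Stability conditions on K3 surfaces, {\em Duke Math. J.} {\bf 141} (2008).

\bibitem[CHW]{CHW} I. Coskun, J. Huizenga and M. Woolf, The effective cone of the moduli space of sheaves on the plane, {\em J. Eur. Math. Soc.} {\bf 19} (2017).

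\bibitem[DV]{DV} K. De Naeghel and M. Van den Bergh, Ideal classes of three dimensional Sklyanin algebras, arXiv:math/0503729.

\bibitem[Dr1]{Dr1} J.-M. Dr\'ezet, Fibr\'es exceptionnels et vari\'et\'es de modules de faisceaux semi-stables sur $\mathbf P_2(\mathbb C)$, {\em J. Reine Angew. Math.} {\bf 380} (1987).

\bibitem[Dr2]{Dr2} \bysame, Groupe de Picard des vari\'et\'es de modules de faisceaux semi-stables sur $\mathbf P_2(\mathbb C)$, {\em Ann. Inst. Fourier} {\bf 38} (1988).

\bibitem[DL]{DL} J.-M. Dr\'ezet and J. Le Potier, Fibr\'es stables et fibr\'es exceptionnels sur $\mathbf P_2$, {\em Ann. Sci. \'Ec. Norm. Sup.} {\bf 18} (1985).

\bibitem[ES]{ES} G. Ellingsrud and S. A. Str{\o}mme, Towards the Chow ring of the Hilbert scheme of $\PP$, {\em J. Reine Angew. Math.} {\bf 441} (1993).

\bibitem[ER]{ER} J. Engel and M. Reineke, Smooth models of quiver moduli, {\em Math. Z.} {\bf 262} (2009).

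\bibitem[GR]{GR} A. Gorodentsev and A. Rudakov, Exceptional vector bundles on projective spaces, {\em Duke Math. J.} {\bf 54} (1987).

\bibitem[Hi]{Hi} N. Hitchin, Deformations of holomorphic Poisson manifolds, arXiv:1105.4775.

\bibitem[HR]{HR} N. Hoffmann and F. Reede, Torsion-free rank one sheaves over del Pezzo orders, {\em J. Algebra} {\bf 493} (2018).

\bibitem[Ki]{Ki} A. King, Moduli of representations of finite-dimensional algebras, {\em Quart. J. Math.} {\bf 45} (1994).

\bibitem[KW]{KW} A. King and C. Walter, On Chow rings of fine moduli spaces of modules, {\em J. Reine Angew. Math.} {\bf 461} (1995).

\bibitem[KS]{KS} A. Krug and P. Sosna, On the derived category of the Hilbert scheme of points on an Enriques surface, {\em Selecta Math.} {\bf 21} (2015).

\bibitem[Li]{Li} C. Li, Deformations of the Hilbert scheme of points on a del Pezzo surface, {\em Mosc. Math. J.} {\bf 17} (2017).

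\bibitem[LZ1]{LZ1} C. Li and X. Zhao, The MMP for deformations of $\operatorname{Hilb}^n\PP$, arXiv:1312.1748.

\bibitem[LZ2]{LZ2} \bysame, Birational models of moduli spaces of coherent sheaves on the projective plane, arXiv:1603.05035.

\bibitem[NR]{NR} M. S. Narasimhan and S. Ramanan, Deformations of the moduli space of vector bundles over an algebraic curve, {\em Ann. of Math.} {\bf 101} (1975).

\bibitem[NS]{NS} T. A. Nevins and J. T. Stafford, Sklyanin algebras and Hilbert schemes of points, arXiv:math/0310045.

\bibitem[Or]{Or} D. Orlov, Geometric realizations of quiver algebras, arXiv:1503.03174.

\bibitem[Po]{Po} A. Polishchuk, Constant families of t-structures on derived categories of coherent sheaves, {\em Mosc. Math. J.} {\bf 7} (2007).

\bibitem[Ra]{Ra} E. M. Rains, The (noncommutative) geometry of difference equations, arXiv:2504.16187.

\bibitem[Re]{Re} M. Reineke, The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli, {\em Invent. Math.} {\bf 152} (2003).

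\bibitem[Ru]{Ru} A. Rudakov, The Markov numbers and exceptional bundles on $\PP$, {\em Math. USSR Izv.} {\bf 32} (1989).

\bibitem[Sc]{Sc} A. Schofield, Birational classification of moduli spaces of vector bundles over $\PP$, {\em Indag. Math.} {\bf 12} (2001).

\bibitem[SV]{SV} J. T. Stafford and M. Van den Bergh, Noncommutative curves and noncommutative surfaces, {\em Bull. Amer. Math. Soc.} {\bf 38} (2001).

\bibitem[Te]{Te} C. Teleman, The quantization conjecture revisited, {\em Ann. of Math.} {\bf 152} (2000).

\end{thebibliography}
\end{document}
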